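\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Cond}[Thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Quartic threefolds with several $cA_2$ points]{Birational geometry of quartic threefolds with several $cA_2$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E08, 14E30}
\keywords{Quartic threefold; Pliability; Birational solidity}

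\begin{document}

\begin{abstract}
We find all Mori fiber spaces birational to a factorial quartic threefold whose singularities are nodes and $k$ points of type $xy+z^3+t^3=0$, under an explicit general position condition. They are the quartic itself and $k$ weighted complete intersections. We also show that a factorial quartic with four such points in a plane need not be birationally solid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\mathbb{C}$. Fano $3$-folds are assumed to be terminal, $\mbQ$-factorial and of Picard number $1$. The \textit{pliability} of a Fano $3$-fold is the number of Mori fiber spaces birational to it, counted up to square equivalence \cite{CM04}. If all of them are Fano $3$-folds, the variety is called \textit{birationally solid} \cite{AO18}, and square equivalence is just isomorphism. See \cite{DGO25} for a survey.

A quartic $3$-fold has pliability $1$ if it is smooth (Iskovskikh--Manin \cite{IM71}), if it has a single node (Pukhlikov \cite{Puk88}), and more generally if it is nodal and factorial (Mella \cite{Mel04}). The simplest singularity not of type $cA_1$ is the $cA_2$ point $xy+z^3+t^3=0$, which we call a \textit{$D_4$ point}. Corti--Mella \cite{CM04} proved that a general quartic whose only singularity is one $D_4$ point has pliability $2$, and proposed a systematic study of the pliability of singular quartics. Kaloghiros \cite[Conjecture~1]{Kal12} conjectured that factorial terminal quartics have finite pliability. The conjecture reappears in \cite{AK16}, where many non-rigid quartics with one singular point are constructed.

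We solve this problem for quartics with nodes and $D_4$ points in general position. With several $D_4$ points there is a new difficulty. Each of them leads to a second Fano model, on which the other $D_4$ points survive and give further links, so the process might not close up. We show that it closes up at once.

If $\msp=(1\!:\!0\!:\!0\!:\!0\!:\!0)$ is a $D_4$ point of a quartic $X$, we can write the equation of $X$ as
\begin{equation} \label{eq:X}
x_0^2x_1x_2+x_0a+b=0,
\end{equation}
where $a,b\in\mathbb{C}[x_1,\dots,x_4]$ have degrees $3,4$ and $a(0,0,x_3,x_4)$ has three distinct roots. We call the three tangent directions $x_1=x_2=a=0$ at $\msp$ \textit{special}. The model of \cite{CM04} is
\[
Y_{\msp}:=(uv+b=x_1v-x_2u-a=0)\subset\mbP(1,1,1,1,2_u,2_v).
\]
A \textit{cluster} is a subscheme of $X$ each of whose connected components is either a reduced singular point of $X$, or a scheme of length $2$ at a $D_4$ point with special tangent direction.

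\begin{Cond} \label{cond}
\begin{enumerate}
\item Exactly $24$ lines of $X$ pass through each $D_4$ point.
\item No line on $X$ contains a cluster of length $2$, and no smooth conic on $X$ contains a cluster of length $3$.
\item No hyperplane contains a cluster of length $5$.
\end{enumerate}
\end{Cond}

\begin{Thm} \label{mainthm}
Let $X\subset\mbP^4$ be a factorial quartic whose singular points are nodes and $D_4$ points, and which satisfies \emph{Condition~\ref{cond}}. Let $\msp_1,\dots,\msp_k$ be its $D_4$ points. Then the Mori fiber spaces birational to $X$ are, up to isomorphism,
\[
X,\ Y_{\msp_1},\ \dots,\ Y_{\msp_k}.
\]
Moreover, $Y_{\msp_i}\cong Y_{\msp_j}$ if and only if $\msp_i$ and $\msp_j$ lie in one $\Aut(X)$-orbit. In particular, $X$ is birationally solid and has pliability at most $k+1$.
\end{Thm}

The next theorem gives examples. It also shows that, in contrast with the nodal case, solidity depends on the position of the singular points.

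\begin{Thm} \label{thm:ex}
\begin{enumerate}
\item If $k+l\le5$, there is a quartic as in \emph{Theorem~\ref{mainthm}} with $k$ points of type $D_4$ and $l$ nodes. If $k+l=5$, it can be chosen with pliability exactly $k+1$.
\item Let $X$ be a factorial terminal quartic. Suppose that a reduced plane section of $X$ contains four $D_4$ points of $X$, no three of them collinear. Then $X$ is not birationally solid. There are such quartics with no further singular point.
\end{enumerate}
\end{Thm}

Theorem~\ref{mainthm} does not restrict the number of singular points, but we construct examples with at most five. We make no claim on the finiteness conjecture for quartics outside the class of Theorem~\ref{mainthm}.

The paper is organized as follows. In \S\ref{sec:prelim} we recall the method of maximal singularities. In \S\ref{sec:untwist} we construct the untwisting maps. The main point is Proposition~\ref{prop:key}, where a translation of an elliptic fibration shows that a $D_4$ point $\msq$ on $Y_{\msp}$ leads to $Y_{\msq}$. The other centers are excluded in \S\ref{sec:excl}, with test surfaces in the manner of \cite{CPR00}, \cite{CM04} and \cite{CP17}. The two theorems are proved in \S\ref{sec:pfmain} and \S\ref{sec:pfex}.

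\section{Preliminaries} \label{sec:prelim}

\subsection{Maximal divisors}

Let $V$ be a Fano $3$-fold. We write $A=-K_V$, and use the same letter for its pullbacks. Let $\mcM\sim_{\mbQ}nA$ be a movable linear system. We call $n$ its \textit{degree} and put $M=\frac1n\mcM$. For a divisor $E$ over $V$ with discrepancy $a_V(E)$, we put
\[
\delta_E:=\ord_E(M)-a_V(E),
\]
and call $E$ \textit{maximal} if $\delta_E>0$. We use the following results.

\begin{Thm} \label{thm:known}
\begin{enumerate}
\item \emph{(\cite[Proposition~2.10, Theorem~4.2]{Cor95})} Every $3$-fold Mori fiber space $W$ carries a very ample linear system with the following property. If $\mcM$ is its transform under a birational map $V\ratmap W$ which is not an isomorphism, then some extremal divisorial contraction from a terminal $3$-fold to $V$ has a maximal exceptional divisor.
\item \emph{(\cite{Kaw96})} If the center of such a contraction contains a $\frac12(1,1,1)$ point, then the contraction is the blowup of that point.
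\item \emph{(\cite[Theorem~3.10]{Cor00}, \cite[\S3]{CM04})} If the center is a node, the contraction is the ordinary blowup. If the center is a point $xy+z^3+t^3=0$, it is the weighted blowup with weights $(2,1,1,1)$ or $(1,2,1,1)$.
\item \emph{(\cite[Corollary~3.4]{Cor00})} If a smooth point $P$ is the center of a maximal divisor, then $\mult_P(M^2)>4$. Here $n^2M^2$ is the intersection cycle of two general members of $\mcM$.
\end{enumerate}
\end{Thm}

The ordinary blowup of a $D_4$ point has two exceptional planes, both of discrepancy $1$, and three nodes on their common line. The two planes define the same valuations as the two weighted blowups in (3).

\subsection{Exchanging a divisor}

Let $T$ be a normal projective $3$-fold. A \textit{model} of $T$ is a Fano $3$-fold $V$ with a birational map $T\ratmap V$. It \textit{omits} a finite set $\Sigma$ of prime divisors of $T$ if the prime divisors of $V$ are exactly the transforms of those of $T$ outside $\Sigma$. Then $K_V+M\sim_{\mbQ}0$ gives
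\begin{equation} \label{eq:crepant}
K_T+M_T+\sum_{D\in\Sigma}\delta_DD\sim_{\mbQ}0,
\end{equation}
where $M_T$ is the transform of $M$.

\begin{Lem} \label{lem:exchange}
Let $V$ and $V'$ be models omitting $\Sigma$ and $\Sigma'$. If $\Sigma\setminus\Sigma'=\{E\}$ and $E$ is maximal for $\mcM$, then the transform of $\mcM$ on $V'$ has degree $n'<n$.
\end{Lem}

\begin{proof}
Pushing \eqref{eq:crepant} forward to $V'$ gives $(1-n'/n)(-K_{V'})\sim_{\mbQ}\delta_EE$.
\end{proof}

In this situation we say that $E$ \textit{is untwisted by} $V'$. If a birational selfmap $g$ of $T$ is an isomorphism in codimension $1$, then composing with $g^{-1}$ turns a model omitting $\Sigma$ into an isomorphic one omitting $g(\Sigma)$. Such selfmaps come from the following well-known fact.

\begin{Lem} \label{lem:pseudo}
Suppose that $T$ is terminal and Gorenstein, and that $-K_T\sim\pi^*\mcO(1)$ for a morphism $\pi\colon T\to\mbP^r$. Then every birational selfmap of $T$ over $\mbP^r$ is an isomorphism in codimension $1$.
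\end{Lem}

\begin{proof}
On a resolution of the selfmap, the two relative canonical divisors over $T$ are linearly equivalent. Each is effective and exceptional for its projection, so they are equal. Their supports consist of all exceptional divisors of the respective projections.
\end{proof}

\subsection{Curves through singular points}

For a smooth curve $C$ through a hypersurface singularity $P$, let $i_P(C)$ be the order at $P$ of the Jacobian ideal restricted to $C$.

Let $S$ be a normal surface whose singular points on a smooth rational curve $C$ are of type $A$. Then
\begin{equation} \label{eq:selfint}
C^2=-2-K_S\cdot C+\sum_P\beta_P,\qquad \beta_P<i_P(C),
\end{equation}
where $P$ runs over the singular points of $S$ on $C$. Indeed, at a point $xy=t^{r}$ the transform of $C$ meets the $j$th exceptional curve from one end, with $j\le r/2$. Then $\beta_P=j(r-j)/r$ and $i_P(C)=j$.

\begin{Lem} \label{lem:local}
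Let $C$ be a smooth curve through a node or a $D_4$ point $P$ of a $3$-fold. Then $i_P(C)=2$ if $P$ is a $D_4$ point at which $C$ has a special direction, and $i_P(C)=1$ otherwise. The surface cut out by a general linear combination of generators of the ideal of $C$ has a point of type $A$ at $P$, with $\beta_P\le\frac23i_P(C)$.
\end{Lem}

\begin{proof}
If $C$ is not tangent to the kernel of the Hessian, then $i_P(C)=1$. The surface has an $A_1$ point at a node and an $A_2$ point at a $D_4$ point, so $\beta_P\le2/3$.

Otherwise $x$ and $y$ vanish to order at least $2$ on $C\subset(xy+z^3+t^3=0)$. So the direction of $C$ is a root of $z^3+t^3$, and $i_P(C)=2$. Choose new coordinates in which $C$ is the $t$-axis and the quadratic part is still $xy$. The equation then contains $zt^2$. Eliminating $z$ on the surface leaves $xy+t^2(\lambda x+\mu y)$, with $\lambda,\mu$ general, and terms of weight greater than $4$ for the weights $(2,2,1)$. This is an $A_3$ point, so $\beta_P\le1$.
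\end{proof}

Thus, for a smooth curve $C$ on a quartic with nodes and $D_4$ points, the number
\[
\nu(C):=\sum_Pi_P(C)
\]
is the length of the largest cluster contained in $C$.

\begin{Lem} \label{lem:support}
Let $A$ be a nef and big $\mbQ$-divisor on a projective surface with Du Val singularities. Suppose that $A\equiv\Phi+R$, where $R$ is effective and the intersection matrix of its components is negative semidefinite. If $m>1$, then $A-m\Phi$ is not numerically equivalent to an effective divisor.
\end{Lem}

\begin{proof}
Otherwise $mR\equiv(m-1)A+(A-m\Phi)$ is big. The positive part of its Zariski decomposition is supported on $R$ and has positive square, a contradiction.
\end{proof}

\section{Construction of untwisting maps} \label{sec:untwist}

Until the end of \S\ref{sec:pfmain}, $X$ is as in Theorem~\ref{mainthm}. Note that $\Cl(X)$ is generated by $A$.

\subsection{Analysis of $Y_{\msp}$} \label{sec:Y}

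Let $\msp$ be a $D_4$ point, with equation \eqref{eq:X}, and put $Y=Y_{\msp}$. Let $\tilde X\to X$ be the blowup of $\msp$, and let $E_i$ be the exceptional plane given by $x_i=0$, for $i=1,2$. The transforms of the hyperplane sections $x_1=0$ and $x_2=0$ are the prime divisors
\[
H_1\sim A-2E_1-E_2,\qquad H_2\sim A-E_1-2E_2.
\]
The projection $\tilde X\to\mbP^3$ from $\msp$ factors through
\[
Z:=(w^2=a^2-4x_1x_2b)\subset\mbP(1,1,1,1,3),\qquad w=2x_0x_1x_2+a.
\]
The morphism $\tilde X\to Z$ contracts the $24$ lines through $\msp$ and is an isomorphism elsewhere. It maps $E_i$ to $(x_i=w+a=0)$ and $H_i$ to $(x_i=w-a=0)$. The covering involution $\iota$ of $Z$ therefore interchanges $E_i$ and $H_i$.

By Condition~\ref{cond}(1), the scheme $x_1x_2=a=b=0$ consists of $24$ reduced points. In particular it misses the line $x_1=x_2=0$. It follows from the equation that $Z$ has exactly $27$ singular points over $x_1x_2=0$, all of them nodes. They lie over these $24$ points and over the three points $x_1=x_2=a=0$. The last three are the nodes of $\tilde X$ on $E_1\cap E_2$. Since no line of $X$ contains two singular points, all singular points of $X$ other than $\msp$ lie in $x_1x_2\ne0$.

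\begin{Lem} \label{lem:Y}
The variety $Y$ is a Fano $3$-fold with $(-K_Y)^3=3$, and $\Cl(Y)$ is generated by $-K_Y=\mcO_Y(1)$. Moreover, the following hold.
\begin{enumerate}
\item The singular points of $Y$ are two $\frac12(1,1,1)$ points and the singular points of $X$ other than $\msp$. Over $x_1x_2\ne0$, the varieties $X$, $Y$ and $Z$ are isomorphic over $\mbP^3$.
\item The blowup $\tilde Y$ of the two $\frac12(1,1,1)$ points is a small resolution of the $27$ nodes of $Z$.
\item As a model of $\tilde X$, the variety $Y$ omits $\{E_2,H_1\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The variety $Y$ meets $x_1=\dots=x_4=0$ at the two coordinate points, which are of type $\frac12(1,1,1)$. Their blowup $\tilde Y$ is given by
\[
uv+be^2=x_1v-x_2u-ae=0
\]
in a $\mbP^2$-bundle over $\mbP^3$ with fiber coordinates $(u\!:\!v\!:\!e)$. The exceptional planes are $P_u=(e=v=x_2=0)$ and $P_v=(e=u=x_1=0)$. The positive dimensional fibers of $\tilde Y\to\mbP^3$ are as follows:
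\begin{itemize}
\item the line $v=0$ over each point $x_2=a=b=0$, which meets $P_u$;
\item the line $u=0$ over each point $x_1=a=b=0$, which meets $P_v$;
\item a smooth conic over each point $x_1=x_2=a=0$, which meets both.
\end{itemize}
In each case the three functions are local coordinates on $\mbP^3$, and the Jacobian criterion shows that $\tilde Y$ is smooth along the fiber. Elsewhere $\tilde Y\to\mbP^3$ is a flat double cover with discriminant $a^2-4x_1x_2b$, and $w=x_1v+x_2u$ identifies it with $Z$. This proves (1) and (2).

We have $w=-a$ on $P_u$ and $w=a$ on $P_v$. Hence $P_u=E_2$ and $P_v=H_1$, which is (3). The group $\Cl(\tilde X)$ is freely generated by $A,E_1,E_2$. So $\Cl(Y)$ is freely generated by the image of $E_1$, which equals that of $-K_{\tilde X}=A-E_1-E_2$.
\end{proof}

\subsection{Singular points of $X$ and quotient points of $Y_{\msp}$}

The maps of this subsection are those of \cite{Puk88} and \cite{CM04}.

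\begin{Lem} \label{lem:easy}
\begin{enumerate}
\item If $E_1$ or $E_2$ is maximal over $X$, it is untwisted by $Y_{\msp}$.
\item If $P_u$ or $P_v$ is maximal over $Y_{\msp}$, it is untwisted by $X$.
\item If the exceptional quadric $E$ over a node of $X$ is maximal, it is untwisted by $X$.
\end{enumerate}
\end{Lem}

\begin{proof}
Using $\iota$, we can regard $X$ as a model of $Z$ omitting either $\{E_1,E_2\}$ or $\{H_1,H_2\}$. Likewise $Y_{\msp}$ omits either $\{E_2,H_1\}$ or $\{E_1,H_2\}$. So (1) and (2) follow from Lemma~\ref{lem:exchange}.

For (3), write the equation of $X$ as $x_0^2f_2+x_0f_3+f_4$. If $f_2\mid f_3$, then $X$ contains infinitely many lines through the node. Intersecting $M$ with a general one gives $\ord_E(M)\le1$, so $E$ is not maximal. If $f_2\nmid f_3$, the covering involution of the projection from the node moves $E$, and Lemmas~\ref{lem:pseudo} and~\ref{lem:exchange} apply.
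\end{proof}

\subsection{Gorenstein singular points of $Y_{\msp}$}

\begin{Prop} \label{prop:key}
Let $\msq\ne\msp$ be a singular point of $X$, regarded as a point of $Y_{\msp}$. Suppose that an exceptional divisor of the blowup of $\msq$ is maximal for a movable system on $Y_{\msp}$. Then it is untwisted by $Y_{\msp}$ if $\msq$ is a node, and by $Y_{\msq}$ if $\msq$ is a $D_4$ point.
\end{Prop}

\begin{proof}
Let $T\to X$ be the blowup of $\msp$ and $\msq$, and let $G$ be the exceptional divisor over $\msq$. In this proof $A$ denotes the pullback of $-K_X$. The line through $\msp$ and $\msq$ is not contained in $X$, so its transform in the blowup of $\mbP^4$ misses $T$. Thus the projection from this line is a morphism $\pi\colon T\to\mbP^2$, and
\[
-K_T\sim A-E_1-E_2-G\sim\pi^*\mcO(1).
\]
The exceptional planes map isomorphically to $\mbP^2$, and the generic fiber is an elliptic curve. As $\msq\notin H_1$, on the generic fiber we have
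\[
H_1\sim G-E_1.
\]
In particular $H_1$ is a rational section. By Lemma~\ref{lem:pseudo}, the translations and reflections of the generic fiber permute the prime divisors of $T$.

Let $S$ be the preimage of a general line. It is a smooth elliptic K3 surface which avoids the singular points of $T$. The sections $e_i=E_i|_S$ satisfy $e_1\cdot e_2=1$.

Suppose that $\msq$ is a node. Then $Y_{\msp}$ omits $\{E_2,H_1,G\}$. Let $\tau$ be the reflection which interchanges $E_2$ and $H_1$. On the generic fiber,
\[
\tau(G)\sim2(E_2+H_1)-G\sim G+2(E_2-E_1).
\]
In characteristic zero, two distinct sections which differ by a torsion element are disjoint. Since $e_1$ meets $e_2$, we get $\tau(G)\ne G$. So Lemma~\ref{lem:exchange} applies to the copy of $Y_{\msp}$ omitting $\{H_1,E_2,\tau(G)\}$.

Suppose that $\msq$ is a $D_4$ point. Write $G=G_1+G_2$, with $G_1$ maximal. The model $Y_{\msp}$ omits $\{E_2,H_1,G_1,G_2\}$. One of the two models $Y_{\msq}$ in the proof of Lemma~\ref{lem:easy} omits $\{E_1,E_2,G_1,H'\}$, where $H'\sim E_1+E_2-G_2$ on the generic fiber. The translation by $G_2-E_1$ acts as follows:
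\[
E_1\mapsto G_2,\qquad G_1\mapsto H_1,\qquad H'\mapsto E_2,\qquad E_2\mapsto N,
\]
where $N$ is the section with $N\sim E_2+G_2-E_1$. Hence a copy of $Y_{\msq}$ omits $\{E_2,H_1,N,G_2\}$. By Lemma~\ref{lem:exchange} it remains to show that $N\ne G_1$.

Assume that $N=G_1$, and put $g_i=G_i|_S$. Then $\theta=e_1+g_1-e_2-g_2$ is linearly equivalent to a combination of fiber components, and $\theta^2=-12$. Since $\theta$ has degree $0$ on the fibers, some reducible fiber has a component $C$ with $\theta\cdot C>0$.

This fiber is the transform of a plane quartic through $\msp$ and $\msq$. A line in this quartic would meet the line $\overline{\msp\msq}$, so it would pass through $\msp$ or $\msq$. There are finitely many such lines on $X$, and none lies on the general surface $S$. Hence $C$ is the transform of a smooth conic. From $K_T\cdot C=0$ we see that $C$ meets exactly one $e_i$ and exactly one $g_j$. As $\theta\cdot C>0$, these are $e_1$ and $g_1$. Therefore
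\[
E_2\cdot C=G_2\cdot C=0,\qquad H_1\cdot C=(A-2E_1-E_2)\cdot C=0.
\]
Now \eqref{eq:crepant} gives $\delta_{G_1}=-M_T\cdot C$. This is at most $0$, because $S$ contains no base curve of $M_T$. We have a contradiction.
\end{proof}

\subsection{Lines through a singular point of $X$}

The involution below also appears in \cite{Puk88} and \cite{CM04}. We give a proof which applies under our assumptions.

\begin{Lem} \label{lem:line}
Let $L\subset X$ be a line through a singular point $\msp$, with $\mult_L(M)>1$. Then the exceptional divisor $E_L$ over $L$ is untwisted by $X$.
\end{Lem}

\begin{proof}
Let $T$ be obtained by blowing up $\msp$ and then the transform of $L$, which lies in the smooth locus by Condition~\ref{cond}. The projection from $L$ is a morphism $\pi\colon T\to\mbP^2$ with $-K_T\sim\pi^*\mcO(1)$. If $\msp$ is a node, the divisor $O$ over $\msp$ is a rational section. If $\msp$ is a $D_4$ point, we may assume that $L\subset(x_1=0)$. Then $O:=E_2$ is a section, and $E_1$ maps onto a line $B$. In both cases $E_L$ has degree $2$ on the generic fiber.

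Let $\tau$ be the inversion of the generic fiber with origin $O$. In the $D_4$ case $\tau$ preserves $E_1$. Indeed, over the generic point of $B$ it is an automorphism of the minimal regular model, and $E_1$ is the component meeting $O$. By Lemmas~\ref{lem:pseudo} and~\ref{lem:exchange}, it suffices to show that $\tau(E_L)\ne E_L$.

Assume the contrary, so that $2(E_L-2O)\sim0$ on the generic fiber. Let $S$ be the preimage of a general line, and let $\ell,o,e_1$ be the $(-2)$-curves cut on $S$ by $E_L,O,E_1$. For a node we put $e_1=0$. The class $\theta=\ell-2o-\frac12e_1$ is numerically a combination of fiber components. For a node, $\ell\cdot o=1$ and $\theta^2=-14$. For a $D_4$ point, $\ell\cdot o=0$ and $\ell\cdot e_1=o\cdot e_1=1$, so $\theta\cdot e_1=0$ and $\theta^2=-19/2$. Hence some fiber component $C\ne e_1$ has $\theta\cdot C>0$. Since $\ell\cdot C\le2$, we get $o\cdot C=0$ and $\ell\cdot C>0$.

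We claim that $e_1\cdot C=0$. In the $D_4$ case, the fiber containing $e_1$ consists of $e_1$ and the transform of a plane cubic singular at $\msp$. If this cubic were not integral, it would contain a line through $\msp$, which is impossible for general $S$. So $\theta$ is trivial on both components of this fiber, and $C$ lies in another fiber.

Now \eqref{eq:crepant} gives $\delta_{E_L}(\ell\cdot C)=-M_T\cdot C\le0$, a contradiction.
\end{proof}

\section{Exclusion for $X$ and $Y_{\msp}$} \label{sec:excl}

In this section $V$ is $X$ or $Y=Y_{\msp}$. Let $C\subset V$ be an irreducible curve with $m:=\mult_C(M)>1$. Then $A^3=A\cdot M^2\ge m^2(A\cdot C)$, so $A\cdot C<A^3$.

\subsection{Curves cut out by quadrics}

\begin{Lem} \label{lem:quadric}
Let $C\subset V$ be a smooth rational curve of degree $d=A\cdot C$ which avoids the $\frac12(1,1,1)$ points and is cut out, as a scheme, by sections of $2A$. If
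\[
2A^3-3d-2+\tfrac23\nu(C)\le0,
\]
then $\mult_C(M)\le1$.
\end{Lem}

\begin{proof}
Assume the contrary, so that $d<A^3$. Let $S\in|2A|$ be a general member containing $C$. It is smooth away from the singular points of $V$ on $C$, and it contains no other base curve of $\mcM$. Thus $M|_S=m'C+\Delta$, with $m'>1$ and $\Delta$ nef. By \eqref{eq:selfint} and Lemma~\ref{lem:local},
\[
C^2\le-2-d+\tfrac23\nu(C)\le2d-2A^3<0.
\]
Hence $\Delta^2=2A^3-2dm'+m'^2C^2<2A^3-2d+C^2\le0$, which is absurd.
\end{proof}

\subsection{Curves on $X$}

\begin{Prop} \label{prop:curveX}
If $C\subset X$ is an irreducible curve with $m>1$, then $C$ is a line through a singular point.
\end{Prop}

\begin{proof}
We have $\deg C\le3$. If $C$ is a line in the smooth locus, a general residual plane cubic gives $3-3m\ge0$, a contradiction. If $C$ is a twisted cubic, then $\nu(C)\le4$ by Condition~\ref{cond}(3), and Lemma~\ref{lem:quadric} gives a contradiction.

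So let $C$ be a conic or a cubic in a plane $\Pi$, and write $\Pi\cap X=C+R$. Let $S$ be a general hyperplane section containing $\Pi\cap X$. It is normal. The plane $\Pi$ is not the plane $x_1=x_2=0$ of a $D_4$ point, because that plane cuts an integral quartic curve. So at a singular point of $X$ the equation of $S$ has a quadratic part of rank at least $2$, and $S$ has a point of type $A$. At such a point, the number $i_P$ of a smooth curve in $\Pi$ is the same on $S$ as on $X$, because $S$ is general.

Suppose that $\Pi\cap X$ is reduced. Then $S$ is smooth at the smooth points of $X$. By \eqref{eq:selfint} and Condition~\ref{cond}(2), a line in $R$ has square at most $-1$, and a smooth conic in $R$ has square at most $0$. If $R=L_1+L_2$, then $L_1\cdot L_2\le1$, as one sees from a hyperplane containing $L_1$ but not $L_2$. So the components of $R$ are negative semidefinite. This contradicts Lemma~\ref{lem:support} with $\Phi=C$.

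Suppose that $\Pi\cap X$ has a double component $D$, of degree $d$. The derivatives of the equation of $X$ normal to $\Pi$ cut on $D$ a linear system of degree $3d$. Its fixed part has degree $\nu=\nu(D)\le d$. Therefore, apart from the singular points of $X$, the surface $S$ has exactly $3d-\nu$ singular points. They are $A_1$ points on $D$.

If $D$ is a line, then $R=2D$ and $D^2\le-2+\nu+(3-\nu)/2\le0$. We conclude as before. If $D=C$ is a conic, we blow up these $A_1$ points, with exceptional curves $e_i$. Then $A=2C'+\sum e_i$, where the transform $C'$ of $C$ has $C'^2\le-2+\nu\le0$. Since $M$ has multiplicity at least $m$ at every point of $C$, its pullback is at least $m(C'+\sum e_i)$. This contradicts Lemma~\ref{lem:support} with $\Phi=C'+\sum e_i$.
\end{proof}

\subsection{Curves on $Y_{\msp}$}

\begin{Prop} \label{prop:curveY}
Every irreducible curve $C\subset Y$ which avoids the $\frac12(1,1,1)$ points has $\mult_C(M)\le1$.
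\end{Prop}

\begin{proof}
Assume that $m>1$. The projection $Y\ratmap\mbP^3$ is a morphism near $C$, and $A\cdot C\in\{1,2\}$. So the image of $C$ is a conic or a line.

If the image is a conic, then $C$ maps isomorphically onto it. The sections $u$ and $v$ agree on $C$ with quadratic forms in $x_1,\dots,x_4$, so $C$ is cut out by sections of $2A$. The plane of the conic corresponds to a hyperplane of $\mbP^4$ through $\msp$, and this hyperplane contains a cluster of length $\nu(C)+1$. Hence $\nu(C)\le3$, and Lemma~\ref{lem:quadric} gives a contradiction.

So the image is a line $\lambda$. Let $S_Z\subset Z$ be the preimage of a general plane through $\lambda$. It has $A_1$ points at the nodes of $Z$ over $\lambda$, and points of type $A$ at the $D_4$ points of $Z$ over $\lambda$. It has further singular points only if $\lambda$ lies in the branch surface. These are $A_1$ points which move with the plane. We call their exceptional curves \textit{moving}, and the other exceptional curves \textit{fixed}.

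The minimal resolution $S$ of $S_Z$ is a K3 surface which maps to $\tilde Y$. On $S$ we have
\[
A\equiv H+\tfrac12(e_u+e_v),
\]
where $H$ is the full preimage of $\lambda$, and $e_u,e_v$ are the lines cut by $P_u,P_v$. We denote the transform of $C$ on $S$ again by $C$. The curves $C,e_u,e_v$ are pairwise disjoint, and $H\cdot e_u=H\cdot e_v=1$.

Let $\Phi$ be the sum of $C$ and the moving curves. The pullback of $M$ is at least $m\Phi$. The moving curves have multiplicity $1$ in $H$, so
\[
R:=H-\Phi+\tfrac12(e_u+e_v)
\]
is effective and contains none of them. By Lemma~\ref{lem:support}, it suffices to show that the components of $R$ are negative semidefinite. We use the letter $\gamma$ for the fixed curves over the $27$ nodes of \S\ref{sec:Y}. The other fixed curves miss $e_u$ and $e_v$.

\smallskip\noindent
\textit{Case 1: $C\to\lambda$ has degree $2$.} Then $\lambda\not\subset(x_1x_2=0)$, and $R$ consists of $e_u,e_v$ and fixed curves. Each of $e_u,e_v$ meets only one component of $H$. So $R$ is a disjoint union of chains of $(-2)$-curves, and it is negative definite.

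\smallskip\noindent
\textit{Case 2: $C\cong\lambda$ and $\lambda\subset(x_1x_2=0)$.} We may assume that $\lambda\subset(x_1=0)$. It is not the line $x_1=x_2=0$, because the two curves dominating that line lie in $P_u$ and $P_v$. The curves dominating $\lambda$ are $C$ and $e_v$, given by $w=\mp a$. So $a|_\lambda\ne0$, and $R$ consists of $e_v$, $e_u$ and at most three curves $\gamma$. Each $\gamma$ meets $e_v$ once, and $e_u$ meets one $\gamma$. This is a subdiagram of the Dynkin diagram $D_5$.

\smallskip\noindent
\textit{Case 3: $C\cong\lambda$ and $\lambda\not\subset(x_1x_2=0)$.} Put $C'=\iota(C)$, which may equal $C$. We first show that $\nu(C)\le1$. The involution $\iota$ fixes the singular points of $Z$ and their special directions. So the transforms $C_X,C'_X\subset X$ of $C,C'$ both contain a cluster of length $\nu(C)$ not involving $\msp$. The cycle $C_X+C'_X$ is contained in the plane section of $X$ corresponding to $\lambda$, which has multiplicity $2$ at $\msp$. Hence one of the two curves has multiplicity at most $1$ at $\msp$. It projects birationally to $\lambda$, so it is a line, or a smooth conic through $\msp$. Condition~\ref{cond}(2) now gives $\nu(C)\le1$.

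Thus $Z$ has at most one singular point over $\lambda\setminus(x_1x_2=0)$, and $S_Z$ is of type $A_1$ or $A_2$ there. The components of $R$ are $(-2)$-curves forming a tree with center $C'$. This point contributes an arm of length at most $2$. The point $\lambda\cap(x_2=0)$ contributes an arm $(e_u)$ or $(\gamma,e_u)$, and similarly for $x_1$ and $e_v$. If $\lambda$ passes through a point $x_1=x_2=a=0$, these last two arms are replaced by a single curve $\gamma$ meeting $C'$, $e_u$ and $e_v$. So the tree is a subdiagram of $\tilde E_6$ or of $D_6$, and it is negative semidefinite.
\end{proof}

\subsection{Smooth points}

\begin{Prop} \label{prop:smooth}
No smooth point of $X$ is the center of a maximal divisor. The same holds on $Y$, provided that neither $P_u$ nor $P_v$ is maximal.
\end{Prop}

\begin{proof}
On $X$ the cycle $M^2$ has degree $4$, so Theorem~\ref{thm:known}(4) applies.

Let $P\in Y$ be a smooth point, and consider the members of $|A|$ through $P$. Their base locus contains a curve only if $P$ lies on one of the $27$ curves contracted by $\tilde Y\to Z$, and then this is the only curve in it. So every other curve $\Gamma$ satisfies $\mult_P\Gamma\le A\cdot\Gamma$. The same is true for the three contracted curves meeting both $P_u$ and $P_v$, which are smooth of degree $1$. Thus $\mult_P(M^2)\le3$, unless $P$ lies on one of the remaining $24$ curves.

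Let $\Gamma\subset\tilde Y$ be such a curve, meeting $P_u$, say. Put $\mu=\ord_{P_u}(M)\le1/2$ and $c=\mult_\Gamma(M)$. The transform of $M$ restricts to a curve of degree $2\mu$ on the plane $P_u$, so $c\le2\mu\le1$. Its intersection number with $\Gamma$ is $1/2-\mu$.

The normal bundle of $\Gamma$ is $\mcO(-1)^{\oplus2}$ by Lemma~\ref{lem:Y}(2). Let $Y'\to\tilde Y$ be the blowup of $\Gamma$, with exceptional divisor $G\cong\mbP^1\times\mbP^1$, and let $M'$ be the transform of a general member of $M$. Then $M'|_G$ has bidegree $(c,\,c+1/2-\mu)$. Both entries are at most $1$, so $(G,M'|_G)$ is log canonical. By inversion of adjunction \cite{Kwk07}, $(Y',M'+G)$ is log canonical near $G$.

On the other hand, a maximal divisor with center $P$ has negative discrepancy for $(Y',M'+(c-1)G)$, and its center lies in $G$. Since $2-c\ge1$, its discrepancy for $(Y',M'+G)$ is less than $-1$. So there is no such divisor.
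\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{sec:pfmain}

Let $W$ be a Mori fiber space birational to $X$, and fix a linear system on $W$ as in Theorem~\ref{thm:known}(1). Consider all birational maps $V\ratmap W$ with $V\in\{X,Y_{\msp_1},\dots,Y_{\msp_k}\}$. The degree $n$ of the transform $\mcM$ is a positive integer, because $\Cl(V)$ is generated by $-K_V$. Choose a map for which $n$ is least.

Assume that it is not an isomorphism. Then some divisorial contraction to $V$ has a maximal exceptional divisor. By the choice of $n$, no maximal divisor is untwisted by a member of our list.

Let $V=X$. The center is not a singular point, by Theorem~\ref{thm:known}(3) and Lemma~\ref{lem:easy}. It is not a curve, by Proposition~\ref{prop:curveX} and Lemma~\ref{lem:line}. It is not a smooth point, by Proposition~\ref{prop:smooth}.

Let $V=Y_{\msp}$. By Lemma~\ref{lem:easy}, neither $P_u$ nor $P_v$ is maximal. So the center avoids the $\frac12(1,1,1)$ points, by Theorem~\ref{thm:known}(2). It is not another singular point, by Theorem~\ref{thm:known}(3) and Proposition~\ref{prop:key}. It is not a curve or a smooth point, by Propositions~\ref{prop:curveY} and~\ref{prop:smooth}.

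This contradiction shows that $W\cong V$.

It remains to compare the varieties $Y_{\msp}$. A birational map between Fano $3$-folds which is an isomorphism in codimension $1$ is biregular. So Lemma~\ref{lem:Y}(3) shows that $Y_{\msp}$ depends only on the pair $(X,\msp)$.

Conversely, an isomorphism $Y_{\msp}\to Y_{\msq}$ preserves the anticanonical systems. It therefore induces an isomorphism of the double covers $Z$ which commutes with $\iota$ and matches the sets $\{E_2,H_1\}$. After composing it with $\iota$ if necessary, it matches the sets $\{E_1,E_2\}$. It then gives an automorphism of $X$ sending $\msp$ to $\msq$.

Finally, $X\not\cong Y_{\msp}$, since $Y_{\msp}$ is not Gorenstein. \qed

\section{Proof of Theorem~\ref{thm:ex}} \label{sec:pfex}

We use the following consequence of the formula for the defect of a hypersurface; see \cite{Dim90} and \cite{Ram08}.

\begin{Thm} \label{thm:factorial}
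Let $X\subset\mbP^4$ be a quartic with only nodes and $D_4$ points. Let $\Xi$ be the subscheme defined by the maximal ideal $\mathfrak m$ at each node, and by $(x,y)+\mathfrak m^2$ at each point $xy+z^3+t^3=0$. If $H^0(\mcO_{\mbP^4}(3))\to H^0(\mcO_\Xi(3))$ is surjective, then $b_4(X)=1$, and hence $X$ is factorial.
\end{Thm}

\subsection{Singular points in general position}

We prove (1), first for $k+l=5$. Let $\msp_0,\dots,\msp_4$ be the coordinate points, put $m_i=\prod_{j\ne i}x_j$, and let $X$ be defined by
\[
F=\sum_{i<j}c_{ij}x_i^2x_j^2+\sum_ix_i^2\sum_{\substack{j<h\\ j,h\ne i}}d^{\,i}_{jh}x_jx_h+\sum_i\varepsilon_im_i.
\]
We put $c_{ji}=c_{ij}$. For $i<k$, choose the $d^{\,i}_{jh}$ so that the coefficient of $x_i^2$ in $F$ is
\[
\Big(\sum_{j\ne i}\alpha_{ij}x_j\Big)\Big(\sum_{j\ne i}c_{ij}\alpha_{ij}^{-1}x_j\Big).
\]
Take the $c_{ij}$, the $\alpha_{ij}$, the $\varepsilon_i$ and the remaining $d^{\,i}_{jh}$ general. The tangent cone at $\msp_i$ is then a general quadric of rank $2$ for $i<k$, and has rank $4$ for $i\ge k$.

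The restriction of $F$ to a coordinate plane has six coefficients, which are general. It defines the Cremona transform of a general conic, an integral quartic singular only at the three vertices. The $m_i$ vanish simultaneously only on the coordinate planes. By Bertini's theorem, $X$ is therefore smooth away from the $\msp_i$. No line joining two $\msp_i$ lies on $X$.

Fix $i<k$, and let $a$ and $b$ be the coefficients of $x_i$ and of $1$ in $F$. As $\varepsilon$ varies, $a$ varies by the four cubics $m_j/x_i$ with $j\ne i$, and $b$ varies independently by $m_i$. These cubics span all binary cubics on the line in $\mbP^3$ where the two planes of the tangent cone meet. So $\msp_i$ is a $D_4$ point, its special directions have nonzero coordinates, and $b$ does not vanish at them.

Consider one of the two planes. On it, $a=0$ and $b=0$ meet transversally away from the coordinate planes of $\mbP^3$, by Bertini's theorem. On $x_j=0$, the form $b$ has finitely many zeros in this plane. They do not depend on $\varepsilon$, and $m_j/x_i$ does not vanish at them, so $a$ does not either. Hence Condition~\ref{cond}(1) holds, and none of the $24$ lines lies in a hyperplane $x_j=0$.

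For Condition~\ref{cond}(2), it remains to show that the plane $\Pi$ spanned by $\msp_i$, a special direction $\xi$ at $\msp_i$, and $\msp_j$ cuts an integral curve on $X$. Take coordinates $x_i,x_j,s$ on $\Pi$, with $x_h=\xi_hs$ for $h\ne i,j$. Varying $\varepsilon_i$ fixes $\Pi$ and moves $F|_\Pi$ in the pencil spanned by $F|_\Pi$ and $s^3x_j$. This pencil has no fixed component, as the lines $s=0$ and $x_j=0$ are not on $X$. It is not composed with a pencil of conics, since $s^2$ and $sx_j$ have a common factor. It is not composed with a pencil of lines, since $F|_\Pi$ involves $x_i$. So its general member is integral.

We check Condition~\ref{cond}(3). A cluster of length $5$ with at most one special direction spans $\mbP^4$, since that direction has nonzero coordinates. A cluster with two special directions consists of $\msp_i,\msp_j,\msp_h$ and directions $\xi,\xi'$ at $\msp_i,\msp_j$. It spans $\mbP^4$ if $(\xi_r\!:\!\xi_s)\ne(\xi'_r\!:\!\xi'_s)$, where $r,s$ are the two remaining indices. This holds in general, because varying $\varepsilon_j$ fixes $\xi'$ and moves $(\xi_r\!:\!\xi_s)$.

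The monomials $x_i^3$ and $x_i^2x_j$ separate the $1$-jets at the five points, so $X$ is factorial by Theorem~\ref{thm:factorial}. An automorphism of $X$ is linear and permutes the $\msp_i$. The permutation preserves all the numbers $c_{ij}c_{hr}/(c_{ih}c_{jr})$ with $i,j,h,r$ distinct, so it is trivial for general $c_{ij}$. By Theorem~\ref{mainthm}, the pliability is $k+1$.

If $k+l<5$, we add $t\sum x_j^4$ to $F$, where $t\ne0$ is small and $\msp_j$ runs over $5-k-l$ of the nodes. This smooths those nodes, and preserves the other singular points and their special directions. The transversality and integrality statements above are open, so Condition~\ref{cond} still holds. Factoriality follows as before. \qed

\subsection{Four $D_4$ points in a plane}

We prove (2). Take coordinates $x_0,x_1,x_2,y,z$ in which the plane is $\Pi=(y=z=0)$, and let $F$ be the equation of $X$. The quartic $F|_\Pi$ is reduced and singular at the four points. Hence $F|_\Pi=qq'$, where the conics $q,q'$ generate the ideal of these points.

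The coefficients of $y$ and $z$ in $F$ are cubics in $x_0,x_1,x_2$ which vanish at the four points, so they lie in $(q,q')$. After adding suitable multiples of $y$ and $z$ to $q$ and $q'$, we have $F-qq'\in(y,z)^2$.

At each of the four points, $q,q',y,z$ are local coordinates and the Hessian has rank $2$. So the coefficients of $y^2,yz,z^2$ in $F-qq'$ vanish there. They are therefore linear combinations of $q|_\Pi$ and $q'|_\Pi$, and can be absorbed in the same way. Thus $F-qq'\in(y,z)^3$.

Place one of the points at $(1\!:\!0\!:\!0\!:\!0\!:\!0)$. After a linear change of coordinates which fixes $y$ and $z$, we have
\begin{equation} \label{eq:coplanar}
F=qq'-x_0g_0-x_1g_1-x_2g_2-h,\qquad q=x_0x_1+\alpha,\quad q'=x_0x_2+\beta.
\end{equation}
Here $\alpha,\beta$ are quadratic forms in $x_1,x_2,y,z$, the $g_i$ are cubic forms in $y,z$, and $h$ is a quartic form in $y,z$. We put
\[
\eta=qx_1,\qquad s=\frac{qx_2-g_0}{qx_1}.
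\]
The map $\mbP^4\ratmap\mathbb{A}^1_s\times\mbP(1_y,1_z,2_q,3_\eta)$ is birational, with inverse
\[
x_1=\eta/q,\qquad x_2=(s\eta+g_0)/q,\qquad x_0=(q-\alpha)/x_1.
\]
It is an isomorphism at the generic point of $X$. We have
\[
F=sq(q-\alpha)+q\beta-x_1g_1-x_2g_2-h,
\]
and therefore
\[
qF=sq^3+(\beta-s\alpha)(\eta,\,s\eta+g_0,\,qy,\,qz)-\eta g_1-(s\eta+g_0)g_2-qh.
\]
This is a nonzero form of degree $6$ on $\mbP(1,1,2,3)$.

The function $s$ is not constant on $X$, since $X$ lies on no cubic. So the components of a general fiber of $s\colon X\ratmap\mbP^1$ are birational to surfaces of degree at most $6$ in $\mbP(1,1,2,3)$. Such surfaces are uniruled, by adjunction. A relative minimal model program over $\mbP^1$, applied to a resolution of $s$, ends with a Mori fiber space whose base has positive dimension. Hence $X$ is not birationally solid.

Finally, take all the forms in \eqref{eq:coplanar} general. By Bertini's theorem, $X$ is smooth away from $\Pi$. On $\Pi$ it is singular only at the four points $q=q'=0$. Near each of them it is given by $qq'=g(y,z)+\cdots$, with $g$ a general cubic form, so these are $D_4$ points. The scheme $\Xi$ has the basis $1,y,z$ at each point, and the four points impose independent conditions on the conics of $\Pi$. So the cubics $f_3+yf_2+zf_2'$, with $f_3,f_2,f_2'\in\mathbb{C}[x_0,x_1,x_2]$, surject onto $H^0(\mcO_\Xi(3))$. By Theorem~\ref{thm:factorial}, $X$ is factorial. \qed

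\end{document}
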